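\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dens}{\overline{\mathrm{dens}}\,}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large\textbf{Which moments characterize Brownian motion?}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\medskip

Peligrad and Utev showed that, for convex $f$ with growth exponent $p<2$, a
process with independent increments such that
\[
\liminf_{h\downarrow0}\E f(h^{-1/2}[X(s+h)-X(s)])\ \ge\ \E f(X(1))
\]
for almost all $s$ is a Brownian motion with a deterministic drift. We consider
all symmetric continuous $f$ that increase with $|x|$. For the sharp form of
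their theorem, in which the inequality is required along a single sequence of
asymptotically centered increments, we give a necessary and sufficient condition
on $f$. The admissible functions are those with $f(x)=o(x^2)$ and
$f(Kx)\le CK^2f(x)$ for $x,K\ge1$, together with an explicit family of
asymptotically quadratic functions. For the form displayed above we decide every
$f$, except when a certain density of scales equals its critical value $1/2$.
Convexity is not needed, while convexity and $f(x)=o(x^2)$ together are not
enough.

\bigskip
\noindent\textit{Key words}: Brownian motion, L\'evy process, independent
increments, generalized moments, central limit theorem.

\noindent\textit{Mathematics Subject Classification}: 60G51, 60F05.

\section{Introduction}

Sums of weakly dependent variables can be normalized by moments of order lower
than two. Dehling, Denker and Philipp (1986) obtained a central limit theorem for
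mixing sequences in which the role of the standard deviation is played by
$\E|S_n|$. In the same spirit, Braverman, Mallows and Shepp (1995) proved that the
numbers $\E|S_n|$ single out the normal law among the symmetric laws of i.i.d.\
summands.

Peligrad and Utev (2005) found the characterization of Brownian motion that lies
behind this normalization. Their Theorem 1 is the statement quoted in the
abstract. It assumes that $f$ is symmetric, convex and strictly increasing on
$\R^+$, that $f(0)=0$, and that $f(Kx)\le K^pf(x)$ for some $p\in[1,2)$ and all
large $K$. In the remark after its proof they observe that $h$ may be restricted
to a sequence along which the drift is $o(\sqrt h)$, and this is the form they
apply to the central limit theorem. We know of no later enlargement of their class
of functions. Generalized moments and small-time moments of L\'evy processes have
been studied for their own sake; see Berger, K\"uhn and Schilling (2021) and
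Grahovac (2019).

The purpose of this paper is to find the exact class of functions for which the
characterization holds. For the sufficiency we keep the plan of Peligrad and Utev:
decompose the process, differentiate in time to remove the jumps, and compare the
Gaussian part with $X(1)$. The necessity statements, the quadratic case and the
density threshold require different arguments.

In what follows $W(t)$ is a standard Brownian motion and $W$ is a standard normal
variable. The letter $X$ denotes a real process on $[0,1]$ with independent
increments and $X(0)=0$; nothing is assumed about its paths. It is called symmetric
if $-X$ has the same law. Equality of processes means equality of
finite-dimensional distributions, and ``a.e.'' refers to Lebesgue measure. For a
process or a function $Z$ we write
\[
Z_{s,h}=h^{-1/2}[Z(s+h)-Z(s)].
\]
The upper density of a set $A$ of positive integers is
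$\dens A=\limsup_n\#(A\cap[1,n])/n$, and $[x]$ is the integer part of $x$.

The results are stated in Section 2 and proved in Section 3. Section 4 draws a
consequence for the central limit theorem.

\section{Characterization Results}

Our only standing assumption is that
\begin{equation}\label{class}
\begin{array}{c}
f:\R\to\R\text{ is symmetric, continuous, non-decreasing on }\R^+,\\
f(0)=0,\text{ and }f(x)>0\text{ for }x\ne0.
\end{array}
\end{equation}
For a process with $\E f(X(1))<\infty$ we consider two hypotheses. The first is
\begin{equation}\label{full}
\liminf_{h\downarrow0}\E f(X_{s,h})\ge\E f(X(1))\qquad\text{for a.e. }s.
\end{equation}
The second is that for a.e.\ $s$ there are positive numbers $h_k\to0$, which may
depend on $s$, and medians of the variables $X_{s,h_k}$, such that
\begin{equation}\label{seq}
\mathrm{med}(X_{s,h_k})\to0\quad\text{and}\quad
\liminf_{k\to\infty}\E f(X_{s,h_k})\ge\E f(X(1)).
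\end{equation}
The desired conclusion is that, for some $\sigma\ge0$,
\begin{equation}\label{repr}
X(t)=\sigma W(t)+\E X(t),\quad t\in[0,1],\qquad\text{and}\qquad\E X(1)=0.
\end{equation}
The constant $\sigma$ is then determined by $\E f(\sigma W)=\E f(X(1))$.

We call $f$ \emph{characterizing} if (\ref{full}) implies (\ref{repr}) for every
$X$ with $\E f(X(1))<\infty$, and \emph{strongly characterizing} if (\ref{seq})
does. Hypothesis (\ref{seq}) is an intrinsic way of writing the one in the remark
of Peligrad and Utev. It is implied by (\ref{full}), as shown after Lemma
\ref{drift}, so every strongly characterizing function is characterizing.

Here is our main result.

\begin{theorem}\label{main}
A function $f$ satisfying (\ref{class}) is strongly characterizing if and only if
one of the following conditions holds.

(I) $f(x)/x^2\to0$ as $x\to\infty$, and there is a constant $C$ such that
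\[
f(Kx)\le CK^2f(x)\qquad\text{for all }x\ge1,\ K\ge1.
\]

(II) $f(x)/x^2\to a\in(0,\infty)$ as $x\to\infty$, and the functions
\[
H_v(y)=\E g(\sqrt v\,W+y),\qquad\text{where }g(x)=f(x)-ax^2,
\]
have these two properties:

\quad(IIa) $v\mapsto H_v(0)$ is concave on $[0,\infty)$;

\quad(IIb) for each $v\ge0$ the function $H_v$ attains its minimum at $0$, and the
set of its minimum points contains no progression $\{y+n\lambda:n=0,1,\dots\}$
with $y<0<\lambda$.
\end{theorem}

Condition (I) holds for all the functions of Peligrad and Utev. It also holds for
$|x|^p$ with $0<p<1$, for $\log(1+|x|)$, and for functions as close to the square
as $x^2/\log\log(e^e+|x|)$. It holds for every bounded $f$, even a smooth one such
as $1-e^{-x^2}$, although the remark closing Section 2 of their paper might suggest
otherwise. Condition (II) holds for $x^2+|x|^p$ with $0<p<2$, so quadratic growth is
not in itself an obstruction. It fails for $x^2$ and for the convex function
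$x^2+1-\cos x$.

Corollaries 2 and 3 of Peligrad and Utev extend accordingly.

\begin{corollary}\label{cor1}
Let $f$ be characterizing, for instance $f(x)=|x|^p$ with $0<p<2$. If
$\E f(X_{s,h})=\E f(W)$ whenever $0\le s<s+h\le1$, then $X$ is a standard Brownian
motion.
\end{corollary}

\begin{corollary}\label{cor2}
Let $f$ satisfy (\ref{class}) and either (I) or (II). If $X$ is a L\'evy process
with $\E f(X(1))<\infty$ and
$\limsup_{t\downarrow0}\E f(t^{-1/2}X(t))\ge\E f(X(1))$, then $X(t)=\sigma W(t)$.
\end{corollary}

The stronger hypothesis (\ref{full}) admits more functions. To describe them, put
\[
F(x)=f(1)x^2\quad(|x|\le1),\qquad F(x)=f(x)\quad(|x|\ge1),
\]
and let $\mathcal M$ be the set of measures $\nu$ on $(0,\infty)$ with
$\int F\,d\nu<\infty$. For $\nu\in\mathcal M$ define
\[
\phi_\nu(K)=K^{-2}\int F(Kx)\,\nu(dx),\qquad
A_\nu(C)=\{j\ge1:\phi_\nu(2^j)\le C\},
\]
\[
D(\nu)=\sup_{C<\infty}\dens A_\nu(C),\qquad d(f)=\inf_{\nu\in\mathcal M}D(\nu).
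\]
Jumps with intensity $\nu$ contribute about $\phi_\nu(h^{-1/2})$ to
$\E f(X_{s,h})$. Thus $d(f)$ is the proportion of scales at which the jumps cannot
be made dominant.

\begin{theorem}\label{second}
Let $f$ satisfy (\ref{class}) and let $a=\liminf_{x\to\infty}f(x)/x^2$.

(a) If $0<a\le\infty$, then $f$ is characterizing if and only if (II) holds.

(b) If $a=0$, then $f$ is characterizing when $d(f)>1/2$, and is not
characterizing when $d(f)<1/2$.

(c) If $f(x)=o(x^2)$, then (\ref{full}) implies (\ref{repr}) for all symmetric $X$
with $\E f(X(1))<\infty$ if and only if
$\liminf_{K\to\infty}\phi_\nu(K)<\infty$ for every $\nu\in\mathcal M$.
\end{theorem}

The threshold $1/2$ comes from the drift. A deterministic function can have
increments much larger than $\sqrt h$ on any prescribed set of scales of upper
density below $1/2$, but essentially on no more than half of the scales. We do not
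decide whether a function with $a=0$ and $d(f)=1/2$ is characterizing. This is the
only case left open.

Condition (I) gives $d(f)=1$. More generally, Markov's inequality gives
$d(f)\ge2/3$ as soon as
\[
\liminf_{n\to\infty}\ \sup_{x>0}\ \frac1n\sum_{j=n+1}^{3n}
\frac{F(2^jx)}{4^jF(x)}<\infty .
\]
The next proposition shows that the factor $K^2$ in (I) cannot be enlarged even
under (\ref{full}), and that the threshold in Theorem \ref{second} is not vacuous.

\begin{proposition}\label{examples}
(a) Let $\omega\ge1$ be non-decreasing and unbounded on $[1,\infty)$. There is a
convex $f(x)=o(x^2)$ satisfying (\ref{class}), with
$f(Kx)\le C\omega(K)K^2f(x)$ for $x,K\ge1$, for which some symmetric non-Gaussian
L\'evy process with $\E f(X(1))<\infty$ satisfies (\ref{full}).

(b) For each $\theta\in(0,1)$ there is a convex $f(x)=o(x^2)$ satisfying
(\ref{class}) with $d(f)=\theta$. In particular, some characterizing functions are
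not strongly characterizing.
\end{proposition}

\section{Proofs}

We prepare the proofs with several lemmas. Note that $|f-F|\le f(1)$ and
$f(x+y)\le f(2x)+f(2y)$. We say that $f$ is \emph{doubling} if $F(2x)\le2^qF(x)$
for some $q\ge2$ and all $x$. In that case, for $K\ge1$ and integers $r\ge1$,
\begin{equation}\label{doub}
F(Kx)\le(2K)^qF(x),\qquad
\phi_\nu(K')\le2^{qr}\phi_\nu(K)\quad\text{if }2^{-r}\le K'/K\le2^r.
\end{equation}
Conditions (I) and (II) both imply that $f$ is doubling.

The first lemma is the one-dimensional case of the inequality of Anderson (1955).

\begin{lemma}\label{gauss}
Let $f$ be doubling. Then $\Psi(v)=\E f(\sqrt v\,W)$ is finite, continuous and
strictly increasing on $[0,\infty)$. If $Y$ is independent of $W$, then
$\E f(\sqrt v\,W+Y)\ge\Psi(v)$, with equality only if $Y=0$ a.s.
\end{lemma}

\textit{Proof.} Finiteness and continuity follow from the polynomial growth of
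$f$. Write $\E f(Z)=\int_0^\infty P(|Z|>r)\,df(r)$. For $r>0$ the probability
$P(|\sqrt v\,W+y|>r)$ is strictly increasing in $v$ when $y=0$, and in $|y|$ when
$v>0$. For $v=0$ use $f(y)>0$ for $y\ne0$. $\diamond$

\medskip
Next we recall L\'evy's decomposition; see Gikhman and Skorohod (1975, Chapter IV).
The centering and summability of the fixed jumps come from the three series
theorem.

\begin{lemma}\label{levy}
Every $X$ can be written as $X=c+B+J+\eta$, where $c$ is a deterministic function
and $B,J,\eta$ are independent processes with independent increments. Here $B$ is
centered Gaussian with continuous variance $V(t)$, and
\begin{align*}
J(t)&=\int_{(0,t]\times\{|x|\le1\}}x\,d(\mathcal N-\Pi)
+\int_{(0,t]\times\{|x|>1\}}x\,d\mathcal N,\\
\eta(t)&=\sum_{k:\,t\in I_k}\big(\xi_k-\E\xi_k1_{\{|\xi_k|\le1\}}\big).
\end{align*}
The random measure $\mathcal N$ is Poisson with intensity $\Pi$, the countably many
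$\xi_k$ are independent, and each $I_k$ is a non-empty interval $[t_k,1]$ or
$(t_k,1]$ in $(0,1]$. The measure
$\Lambda=\Pi+\sum_k\delta_{t_k}\otimes P(\xi_k\in\cdot\,)$, considered on
$[0,1]\times(\R\setminus\{0\})$, satisfies $\int(x^2\wedge1)\,d\Lambda<\infty$.
\end{lemma}

By the \emph{jumps} of $X$ we mean the points of $\mathcal N$ and the pairs
$(t_k,\xi_k)$ with $\xi_k\neq0$. Let $\nu_X$ be the image of $\Lambda$ under
$(t,x)\mapsto|x|$, and set
\[
Q_\Phi(s,h)=\int_{[s,s+h]\times\R}\Phi(h^{-1/2}x)\,d\Lambda .
\]

\begin{lemma}\label{diff}
Let $\Phi$ satisfy (\ref{class}), with $\Phi(x)=o(x^2)$ at infinity and
$\Phi(Kx)\le CK^2\Phi(x)$ for all $x>0$, $K\ge1$. For any measure $\Lambda$ on
$[0,1]\times(\R\setminus\{0\})$ with $\int\Phi\,d\Lambda<\infty$, we have
$\lim_{h\downarrow0}Q_\Phi(s,h)=0$ for a.e.\ $s$.
\end{lemma}

\textit{Proof.} Let $E_M=\{1/M\le|x|\le M\}$. For $h\le1$,
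\[
Q_\Phi(s,h)\le\Phi(Mh^{-1/2})\,\Lambda([s,s+h]\times E_M)
+\frac Ch\int_{[s,s+h]\times E_M^c}\Phi\,d\Lambda .
\]
Apply Lebesgue's differentiation theorem for finite measures. For a.e.\ $s$ the
first term is $o(1/h)O(h)$, and the second tends to a limit whose integral over $s$
is at most $C\int_{[0,1]\times E_M^c}\Phi\,d\Lambda$. This bound tends to $0$ as
$M\to\infty$. $\diamond$

\medskip
The following lemma describes the process near a typical time.

\begin{lemma}\label{local}
(a) For a.e.\ $s$, $X_{s,h}-c_{s,h}$ converges in law to $\sqrt{V'(s)}\,W$ as
$h\downarrow0$. Hence, along any sequence $h_k\to0$, the medians of $X_{s,h_k}$
tend to $0$ if and only if $c_{s,h_k}\to0$.

(b) Let $f$ be doubling. For a.e.\ $s$, and every sequence $h_k\to0$ with
$c_{s,h_k}\to0$ and $Q_F(s,h_k)\to0$, we have $\E f(X_{s,h_k})\to\Psi(V'(s))$.

(c) If $f$ is doubling and $\E f(X(1))<\infty$, then $\nu_X\in\mathcal M$.
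\end{lemma}

\textit{Proof.} The jumps that enter $X(s+h)-X(s)$ have their times in $[s,s+h]$.
Divide their sizes by $\sqrt h$ and split them at level $1$. This gives
\[
X_{s,h}=c_{s,h}+B_{s,h}+M-m+G.
\]
Here $M$ is the compensated sum of the normalized jumps of modulus at most $1$. The
variable $G$ is the sum of the remaining normalized jumps $y_1,\dots,y_N$. The
number $m$ is the normalized compensator of the jumps with $\sqrt h<|x|\le1$.

We have $\E M^2+\E N\le Q_{x^2\wedge1}(s,h)$. Also
$|m|\le Q_{x^2\wedge|x|}(s,h)$, where the right side is computed with $\Lambda$
restricted to $|x|\le1$. By Lemma \ref{diff}, for a.e.\ $s$ the quantities
$\E M^2$, $\E N$ and $m$ tend to $0$. Since $\Var B_{s,h}\to V'(s)$ a.e., and $0$
is the only median of the limit law, (a) follows.

For (b), the inequality $e^u\le1+u+2u^2$, valid for $|u|\le2$, gives
$\E e^{\pm M}\le\exp(2\E M^2)$. So, along the sequence, $R=X_{s,h}-G$ has bounded
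moments of every order, and $f(2R)$ is uniformly integrable. By (\ref{doub}),
\[
f(2G)\le\sum_{i\le N}F(2Ny_i)\le4^q\sum_{i\le N}N^qF(y_i).
\]
Use the Mecke formula for the points of $\mathcal N$ (Last and Penrose (2017),
Theorem 4.1) and independence for the $\xi_k$. This yields
\[
\E f(2G)\le4^q\,\E(1+N)^q\,Q_F(s,h).
\]
The right side tends to $0$, because $\E e^N\le\exp((e-1)\E N)$. Thus
$f(X_{s,h_k})\le f(2R)+f(2G)$ is uniformly integrable, and (b) follows from (a).

For (c), choose $r\ge1$ such that, with probability at least $1/2$, neither $X(1)$
nor any jump exceeds $r$ in modulus. Sum $f(x)$ over the jumps $x$ such that
$|x|>r$, $|X(1)-x|\le2r$, and all other jumps have modulus at most $r$. The sum has
at most one term, so it is bounded by $f(|X(1)|+2r)$, which is integrable. By the
Mecke formula and independence again, its expectation is at least
$\frac12\int_{|x|>r}f\,d\Lambda$. $\diamond$

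\medskip
All the sufficiency proofs end with the same comparison, which is due to Peligrad
and Utev.

\begin{lemma}\label{close}
If $f$ is doubling and $\Psi(V'(s))\ge\E f(X(1))$ for a.e.\ $s$, then (\ref{repr})
holds.
\end{lemma}

\textit{Proof.} By Lemma \ref{gauss}, $\Psi(V'(s))\ge\E f(X(1))\ge\Psi(V(1))$, so
$V'\ge V(1)$ a.e. Integration over $[0,t]$ and $[t,1]$ gives $V(t)=tV(1)$. Both
inequalities are therefore equalities, and $X(1)-B(1)=0$ a.s. The process $J+\eta$
has independent increments and is degenerate at time $1$, so it is deterministic.
$\diamond$

\medskip
Lemma 9 of Peligrad and Utev states that $\liminf_{h\downarrow0}|c_{s,h}|=0$ a.e.\
for an arbitrary function $c$. We need to know at how many scales this smallness
occurs. For related questions about H\"older functions, see Mozolyako and Nicolau
(2019). Given an integer $b\ge2$, call the interval $(b^{-l},b^{1-l}]$ \emph{scale}
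$l$. Say that $l\in\{1,\dots,n\}$ is \emph{$n$-flat} at $s$ if scale $l$ contains
some $h\le1-s$ with $|c(s+h)-c(s)|\le b^{-n/2}/n$. For such an $h$ we have
$|c_{s,h}|\le1/n$.

\begin{lemma}\label{drift}
Let $c:[0,1]\to\R$ be any function and let $0<\beta<\frac12-\frac{\log2}{\log b}$.
For a.e.\ $s$ and all $n\geq n_0(s)$, at least $\beta n$ scales are $n$-flat at $s$.
\end{lemma}

\textit{Proof.} We first prove an inequality of Kraft's type. Let $A\subset\R$ have
diameter at most $b^n$, and let distinct points of $A$ be more than $1$ apart. For
$s\in A$, let $m_A(s)$ be the number of $i\ge1$ such that $A$ meets
$(s+b^{i-1},s+b^i]$. Then
\begin{equation}\label{kraft}
\sum_{s\in A}b^{-m_A(s)}\le2^n.
\end{equation}
For $n=0$ the set has at most one point. For $n\ge1$ let $z=\max A$ and split $A$
into
\[
A_0=\{s:z-s\le b^{n-1}\},\qquad
A_j=\{s:jb^{n-1}<z-s\le(j+1)b^{n-1}\},\quad1\le j<b.
\]
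Each part has diameter at most $b^{n-1}$. If $s\in A_j$ with $j\ge1$, then $z$
supplies the index $i=n$, so $m_A(s)\ge m_{A_j}(s)+1$. By induction the sum is at
most $(1+(b-1)/b)2^{n-1}\le2^n$.

Call $s$ \emph{$n$-bad} if $|c(s)|\le n$ and fewer than $\beta n$ scales are
$n$-flat at $s$. Cover $[-n,n]$ by at most $3n^2b^{n/2}$ intervals of length
$b^{-n/2}/n$. Among the $n$-bad points that $c$ maps into one given interval,
choose a maximal set with mutual distances greater than $b^{-n}$. After dilation by
$b^n$ it satisfies $m_A<\beta n$, so by (\ref{kraft}) it has at most $2^nb^{\beta n}$
elements. By maximality, the set of all $n$-bad points has outer measure at most
\[
3n^2b^{n/2}\cdot2^nb^{\beta n}\cdot2b^{-n}=6n^2\big(2b^{\beta-1/2}\big)^n .
\]
This is summable, and the Borel--Cantelli lemma for outer measure finishes the
proof. $\diamond$

\medskip
In particular, for a.e.\ $s$ there is a sequence $h_k\to0$ with $c_{s,h_k}\to0$. By
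Lemma \ref{local}(a), hypothesis (\ref{full}) therefore implies (\ref{seq}).

The last lemma provides counterexamples.

\begin{lemma}\label{counter}
(a) If $f$ is not doubling, some symmetric non-Gaussian $X$ with
$\E f(X(1))<\infty$ satisfies (\ref{full}). Moreover, some $\nu\in\mathcal M$ has
$\phi_\nu(K)=\infty$ for all $K\ge2$, so that $d(f)=0$.

(b) Let $f$ be doubling and $\nu\in\mathcal M$. Let $X^\nu$ be the symmetric
L\'evy process without Gaussian part whose L\'evy measure equals $\nu$ on
$(0,\infty)$. Then $\E f(X^\nu(1))<\infty$, and for all small $h$ and all real $y$,
\begin{equation}\label{lower}
\E f(X^\nu_{s,h}+y)\ge\max\big\{\tfrac12\phi_\nu(h^{-1/2})-1,\ \tfrac12f(y)\big\}.
\end{equation}
\end{lemma}

\textit{Proof.} (a) Choose $y_m\ge1$ with $y_{m+1}\ge2y_m$ and
$f(2y_m)\ge2^mf(y_m)$. Put $p_m=2^{-m}f(1)/f(y_m)\le2^{-m}$. The measure
$\nu=\sum p_m\delta_{y_m}$ has the stated property.

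Let $\xi_m$ be independent, equal to $\pm y_m/2$ with probability $p_m/2$ each and
to $0$ otherwise. Let $(t_m)$ be dense in $(0,1)$, and set
$X(t)=\sum_{t_m\le t}\xi_m$. If $m$ is the last index with $\xi_m\ne0$, then
$|X(1)|\le y_m$. Hence $\E f(X(1))\le\sum p_mf(y_m)<\infty$. For $h\le1/16$, the
events on which exactly one $\xi_m$ is non-zero give
\[
\E f(X_{s,h})\ge\prod_k(1-2^{-k})\sum_{s<t_m\le s+h}p_mf(2y_m)=\infty .
\]

(b) The function $1+F$ is submultiplicative up to a constant, and its integral over
$\{|x|>1\}$ against the L\'evy measure is finite. This implies
$\E F(X^\nu(1))<\infty$ (Sato (1999), Theorem 25.3).

Since $\max(|u+z|,|u-z|)\ge|u|$, symmetry gives the bound $\frac12f(y)$. The jumps
in $(s,s+h]$ of modulus above $\sqrt h$ have expected number
$\theta_h=2h\nu(\sqrt h,\infty)\to0$. Consider the event that there is exactly one
of them, and condition on everything except its sign. The same inequality gives
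\[
\E f(X^\nu_{s,h}+y)\ge e^{-\theta_h}h\int_{x>\sqrt h}f(h^{-1/2}x)\,d\nu
=e^{-\theta_h}\Big(\phi_\nu(h^{-1/2})-f(1)\int_{x\le\sqrt h}x^2d\nu\Big),
\]
and the last integral tends to $0$. $\diamond$

\bigskip
\textbf{Proof of Theorem \ref{main} and of Theorem \ref{second}(a).} Let
$a=\liminf f(x)/x^2$. Steps 1 and 2 prove sufficiency. Step 3 proves necessity when
$a=0$. Step 4 shows that, when $a>0$, even a characterizing function satisfies (II).

\medskip
\textit{Step 1: (I) is sufficient.} Under (I) we have $F(Kx)\le CK^2F(x)$ for all
$x>0$ and $K\ge1$. Lemmas \ref{local}(c) and \ref{diff} give $Q_F(s,h)\to0$ a.e. By
(\ref{seq}) and Lemma \ref{local}(a),(b), $\Psi(V'(s))\ge\E f(X(1))$ a.e., and Lemma
\ref{close} applies.

\medskip
\textit{Step 2: (II) is sufficient.} Suppose first only that $f(x)\sim ax^2$ and
$\E f(X(1))<\infty$. Then $X(1)$ is square integrable, and by independence so are
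all the increments. Put $T(t)=\Var X(t)$ and $\Gamma(v)=H_v(0)$.

For a.e.\ $s$ we have $\Var X_{s,h}\to T'(s)$. Along a sequence on which the
medians tend to $0$, the variables $X_{s,h_k}$ are therefore bounded in $L_2$, and
they converge in law to $\sqrt{V'(s)}\,W$. As $g(x)=o(x^2)$, uniform integrability
gives $\E X_{s,h_k}\to0$ and $\E g(X_{s,h_k})\to\Gamma(V'(s))$. Thus
\begin{equation}\label{quad}
\E f(X_{s,h_k})\to aT'(s)+\Gamma(V'(s)).
\end{equation}

Now assume (II) and (\ref{seq}). By (IIb) with $v=0$, we have $g\ge0$. So the
concave function $\Gamma$ is non-negative, and hence non-decreasing. Let
$Y=X(1)-B(1)$. By (\ref{quad}), Jensen's inequality and (IIb),
\begin{align*}
\E f(X(1))&\le\int_0^1\big[aT'(s)+\Gamma(V'(s))\big]ds\le aT(1)+\Gamma(V(1))\\
&\le a\E X(1)^2+\E H_{V(1)}(Y)=\E f(X(1)).
\end{align*}
Equality holds throughout. Hence $T$ is absolutely continuous, $\E Y=0$, and $Y$ is
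concentrated on the closed symmetric set of minimum points of $H_{V(1)}$.

Each $\xi_k$ is an independent summand of increments over arbitrarily short
intervals, so the continuity of $T$ forces it to be degenerate. Thus $Y$ differs
from $J(1)$ by a constant. Suppose that $\Pi\ne0$, and let $\lambda\ne0$ lie in the
support of the L\'evy measure of $J(1)$. Adding to $\mathcal N$ one point, drawn
from the part of $\Pi$ where $x$ is close to $\lambda$, produces a law absolutely
continuous with respect to that of $\mathcal N$. So the support of $Y$ is stable
under adding $\lambda$. Since $Y$ is centered and non-degenerate, this support
contains a point of sign opposite to $\lambda$. That contradicts (IIb).

Therefore $\Pi=0$ and $T=V$. The limit in (\ref{quad}) is now $\Psi(V'(s))$, and
Lemma \ref{close} applies.

\medskip
\textit{Step 3: if $a=0$ and $f$ is strongly characterizing, then (I) holds.} By
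Lemma \ref{counter}(a), $f$ is doubling. Suppose the inequality in (I) fails for
every $C$. Choose $x_m,K_m\ge1$ with $f(K_mx_m)\ge4^mK_m^2f(x_m)$. Then
$K_m\to\infty$ by (\ref{doub}). The measure $\nu=\sum2^{-m}\delta_{x_m}/f(x_m)$ is
in $\mathcal M$, and $\phi_\nu(K_m)\ge2^m$. By (\ref{lower}), the non-Gaussian
process $X^\nu$ satisfies (\ref{seq}) with $h_m=K_m^{-2}$, a contradiction. So the
inequality holds for some $C$, and it gives $\limsup f(x)/x^2\le Ca=0$.

\medskip
\textit{Step 4: if $a>0$ and $f$ is characterizing, then (II) holds.} Again $f$ is
doubling. If $a=\infty$, then $\nu=\delta_1$ has $\phi_\nu(K)\to\infty$, and $X^\nu$
is a counterexample. So $a<\infty$.

We show that $\Psi$ is concave. If it is not, there are $0\le v_0<v_1$ such that
$2\Psi(v)<\Psi(v_0)+\Psi(v_1)$ for $v=(v_0+v_1)/2$. Put
$w=(\Psi(v_1)-\Psi(v_0))/a$. Let $X$ have a centered Gaussian part with $V'=v_0$ on
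$(0,1/2)$ and $V'=v_1$ on $(1/2,1)$. During $(0,1/2)$ add symmetric Poisson jumps
$\pm z$ at total rate $w/z^2$.

For $s>1/2$ we have $\E f(X_{s,h})=\Psi(v_1)$. For $s<1/2$, the events of no jump
and of one jump give, by Fatou's lemma,
\[
\liminf_{h\downarrow0}\E f(X_{s,h})\ge\Psi(v_0)+aw=\Psi(v_1).
\]
On the other hand, with $U=\sqrt v\,|W|$ and $\theta=w/(2z^2)$,
\[
\E f(X(1))\le\Psi(v)+\sum_{k\ge1}\frac{\theta^k}{k!}\,\E f(kz+U).
\]
Let $y\to\infty$ along a sequence with $f(y)/y^2\to a$, and take $z=y-\sqrt y$. By
(\ref{doub}), $f(kz+U)\le(2k+2U)^qf(y)$. Moreover $f(z+U)\le f(y)$ when
$U\le\sqrt y$. So the term $k=1$ is at most $aw/2+o(1)$, and the other terms sum to
$O(\theta^2f(y))=o(1)$. Since $\Psi(v)+aw/2<\Psi(v_1)$, for large $y$ the
non-Gaussian process $X$ satisfies (\ref{full}). This contradiction proves that
$\Psi$ is concave.

It follows that $\Psi(v)/v$ decreases to a finite limit $a'$, and $a'\ge a$ by
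Fatou's lemma. Thus
\[
\int_0^\infty e^{-u/v}u^{-1/2}f(\sqrt{2u})\,du=\sqrt{\pi v}\,\Psi(v)
\sim\sqrt\pi\,a'v^{3/2},\qquad v\to\infty .
\]
Karamata's Tauberian theorem gives $\int_0^xf\sim a'x^3/3$, and the monotone density
theorem then gives $f(x)\sim a'x^2$ (Bingham, Goldie and Teugels (1987), Theorems
1.7.1 and 1.7.2). Hence $a'=a$. As $H_v(0)=\Psi(v)-av$, property (IIa) holds.

Finally, suppose that (IIb) fails for some $v$. We construct a non-degenerate
centered compound Poisson process with drift, $Y(t)$, such that
$\E H_v(Y(1))\le H_v(0)$. If $H_v(y)<H_v(0)$ for some $y$, take symmetric jumps
$\pm y$ at a small total rate $\theta$; then
\[
\E H_v(Y(1))=H_v(0)+\theta\big(H_v(y)-H_v(0)\big)+O(\theta^2).
\]
If instead $H_v=H_v(0)$ on a progression $\{y+n\lambda\}$ with $y<0<\lambda$, take
jumps $\lambda$ at rate $-y/\lambda$ and drift $yt$.

For $X(t)=\sqrt v\,W(t)+Y(t)$ the function $c$ is linear, so (\ref{quad}) holds
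along every sequence. The limit is $a\Var X(1)+H_v(0)\ge\E f(X(1))$. Thus $X$ is a
non-Gaussian process satisfying (\ref{full}), a contradiction. $\diamond$

\bigskip
\textbf{Proof of Corollaries \ref{cor1} and \ref{cor2}.} In Corollary \ref{cor1},
$f$ is doubling by Lemma \ref{counter}(a), and (\ref{repr}) holds with $\sigma=1$.
Then $\E f(W+\E X_{s,h})=\E f(W)$, so the drift vanishes by Lemma \ref{gauss}.

For a L\'evy process $c$ is linear, so the medians of $X_{s,h}$ tend to $0$ and the
hypothesis of Corollary \ref{cor2} gives (\ref{seq}). The drift in (\ref{repr}) is
linear and vanishes at $1$, hence everywhere. $\diamond$

\bigskip
\textbf{Proof of Theorem \ref{second}(b),(c).} By Lemma \ref{counter}(a) we may
assume that $f$ is doubling. In the two sufficiency arguments we are given $X$, and
we put $\nu=\nu_X\in\mathcal M$. Choose a weight $\tau\ge1$ that tends to infinity
at $0$ and at $\infty$ and satisfies $\tau\nu\in\mathcal M$. Splitting the integral
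according to whether $x\in[1/M,M]$ gives, for $K\ge1$,
\begin{equation}\label{split}
\phi_\nu(K)\le\varepsilon_M\,\phi_{\tau\nu}(K)+C_MK^{-2}F(K),
\qquad\varepsilon_M\to0\text{ as }M\to\infty .
\end{equation}

\textit{Part (c).} If $\phi_\nu(K)\to\infty$ for some $\nu\in\mathcal M$, then
$X^\nu$ is a counterexample by (\ref{lower}). Otherwise, let $X$ be symmetric and
satisfy (\ref{full}). Choose $K_k\to\infty$ with $\phi_{\tau\nu}(K_k)$ bounded. By
(\ref{split}) and Fubini's theorem,
\[
\int_0^1Q_F(s,K_k^{-2})\,ds\le\phi_\nu(K_k)\to0 .
\]
Along a subsequence, $Q_F(s,K_k^{-2})\to0$ for a.e.\ $s$. Since $0$ is a median of
every increment, Lemmas \ref{local} and \ref{close} give (\ref{repr}).

\medskip
\textit{Part (b), $d(f)>1/2$.} Let $X$ satisfy (\ref{full}). We first find
$\delta>1/2$ such that
\begin{equation}\label{small}
\dens A_\nu(\varepsilon)\ge\delta\qquad\text{for every }\varepsilon>0.
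\end{equation}
Since $a=0$ and $f$ is monotone, there are integers $i_m\geq1$ with
$F(2^{i_m})\le4^{i_m-m}$. The measure
\[
\nu'=\tau\nu+\sum_m2^m4^{-i_m}\delta_{2^{i_m}}
\]
is in $\mathcal M$, so $D(\nu')>1/2$. Fix $C$ so large that $A=A_{\nu'}(C)$
satisfies $\delta:=2\dens A-D(\nu')>1/2$.

By (\ref{doub}), $A\cup(A+i_m)$ is contained in some $A_{\nu'}(C')$. So this union
has upper density at most $D(\nu')$, and therefore
$\dens(A\cap(A+i_m))\ge\delta$. If $j\in A\cap(A+i_m)$, then
\[
\phi_{\tau\nu}(2^j)\le C\qquad\text{and}\qquad
2^m4^{-j}F(2^j)\le\phi_{\nu'}(2^{j-i_m})\le C.
\]
Now (\ref{split}) gives $\phi_\nu(2^j)\le C\varepsilon_M+CC_M2^{-m}$. Choosing first
$M$ and then $m$ proves (\ref{small}).

Take $b=4^r$ and $\beta>0$ with $1-\delta<\beta<\frac12-\frac1{2r}$, and put
$\gamma=(\delta+\beta-1)/3$. By (\ref{small}) and (\ref{doub}) there are integers
$n_k\to\infty$ such that
\[
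\mathcal L_k=\{1\le l\le n_k:\phi_\nu(2^{rl})\le2^{-k}\}
\]
has at least $(\delta-\gamma)n_k$ elements. For every $h$ in scale $l$,
\[
Q_F(s,h)\le Q_l(s):=\int_{[s,s+b^{1-l}]\times\R}F(2^{rl}x)\,d\Lambda,
\qquad\int_0^1Q_l(s)\,ds\le b\,\phi_\nu(2^{rl}).
\]
Hence $\sum_kn_k^{-1}\sum_{l\in\mathcal L_k}Q_l(s)<\infty$ for a.e.\ $s$.

By Lemma \ref{drift}, for a.e.\ $s$ and large $k$, at least $\gamma n_k$ elements of
$\mathcal L_k$ are both $n_k$-flat at $s$ and larger than $\gamma n_k$. One of them
satisfies $Q_l(s)\le(\gamma n_k)^{-1}\sum_{i\in\mathcal L_k}Q_i(s)$. It provides
$h_k\to0$ with $c_{s,h_k}\to0$ and $Q_F(s,h_k)\to0$. Lemmas \ref{local}(b) and
\ref{close} give (\ref{repr}).

\medskip
\textit{Part (b), $d(f)<1/2$.} Choose $\nu\in\mathcal M$ with $D(\nu)<1/2$. Then
$\nu\ne0$. Also $f$ is unbounded, since for bounded $f$ every $\phi_\nu$ is bounded
on $[1,\infty)$. Put $L=\E f(X^\nu(1))$, and take $b=4^r$ so large that
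$(b+2)^{D(\nu)}<\sqrt b$.

Let $l_1<l_2<\dots$ be the scales that contain an $h$ with
$\phi_\nu(h^{-1/2})\le2L+2$. If there are finitely many, then $X^\nu$ satisfies
(\ref{full}) by (\ref{lower}). Suppose there are infinitely many. By (\ref{doub}),
all integers in $(r(l_i-1),rl_i]$ belong to $A_\nu(2^{qr}(2L+2))$. Hence
$\limsup i/l_i\le D(\nu)$. Define $c(1)=0$ and, for $0\le t<1$,
\[
c(t)=\sum_{i\ge1}(b+2)^{-i}e_i(t),\qquad
e_i(t)=[b^{l_i}t]\bmod(b+1)\in\{0,\dots,b\}.
\]
Let $h$ lie in scale $l_i$, with $s+h<1$. Then $[b^{l_i}(s+h)]-[b^{l_i}s]$ lies
between $1$ and $b$, so $e_i(s+h)\ne e_i(s)$. Looking at the first digit where the
two expansions differ, we get $|c(s+h)-c(s)|\ge(b+2)^{-i}/(b+1)$. Thus
\[
|c_{s,h}|\ge\frac{b^{(l_i-1)/2}}{(b+1)(b+2)^i}\to\infty\qquad\text{as }i\to\infty .
\]
The non-Gaussian process $X=X^\nu+c$ has $\E f(X(1))=L$, and it satisfies
(\ref{full}). Indeed, the second bound in (\ref{lower}) applies in the scales $l_i$,
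and the first applies in all other scales. $\diamond$

\bigskip
\textbf{Proof of Proposition \ref{examples}.} Both parts use one construction. Let
$\ell_m$ be a non-decreasing concave function on $[0,n_m]$, with slope at most $1$,
$\ell_m(0)=0$ and $\ell_m(n_m)=R_m$, where $\sum R_m=\infty$. Divide $[0,\infty)$
into consecutive intervals $U_m$ of length $n_m+2R_m$.

Define a continuous function $\psi$, equal to $0$ on $(-\infty,0]$, as follows. On
$U_m$ it first falls by $R_m$ with slope $-1$, reaching a point $u_m$. It then
follows $\psi(u_m+k)=\psi(u_m)+\ell_m(k)$ for $0\le k\le n_m$. Finally it falls by
$R_m$ again with slope $-1$. Put $x_m=2^{u_m}$ and
\[
f(x)=\int_0^{|x|}y\,2^{\psi(\log_2y)}\,dy .
\]
Since $|\psi'|\le1$, the function $f$ is convex and doubling, and the ratio of
$F(2^u)$ to $4^u2^{\psi(u)}$ is bounded above and below by positive constants.
Since $\psi(u)\to-\infty$, we have $f(x)=o(x^2)$.

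To the right of $U_m$, the function $\psi$ does not exceed its minimum on $U_m$.
Hence, for $k\ge0$,
\begin{equation}\label{tooth}
\psi(u+k)-\psi(u)\le
\begin{cases}
\ell_m(k\wedge n_m),&u\in U_m,\\
0,&u\in U_m\text{ and }k>n_m+2R_m,\text{ or }u\le0 .
\end{cases}
\end{equation}

(a) Choose an increasing, concave, unbounded $\ell$ with slope at most $1$,
$\ell(0)=0$ and $\ell(k)\le1+\log_2\omega(2^k)$. A sufficiently slow piecewise
linear function will do. Let $\ell_m$ be its restriction to $[0,n_m]$, where
$\ell(n_m)=2m$. The growth bound follows from (\ref{tooth}). For
$\nu=\sum2^{-m}\delta_{x_m}/F(x_m)$ and real $k\in[n_{m-1},n_m]$,
\[
\phi_\nu(2^k)\ge\mathrm{const}\cdot2^{-m+\ell(k)}\ge\mathrm{const}\cdot2^{m-2}.
\]
So $\phi_\nu(K)\to\infty$, and $X^\nu$ satisfies (\ref{full}).

(b) Let $\alpha=2-\theta$, $n_m=2^m$ and $R_m=\alpha\log_2m$, and take $\ell_m$
linear. For $1<p<p'<\alpha$, consider $\nu=\sum m^{-p}\delta_{x_m}/F(x_m)$. Then
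$\phi_\nu(2^j)\ge\mathrm{const}\cdot m^{p'-p}$ for $p'2^m/\alpha\le j\le2^m$. Apart
from finitely many points, each $A_\nu(C)$ therefore lies in
$\bigcup_m(2^{m-1},p'2^m/\alpha)$. This union has upper density $2-\alpha/p'$.
Letting $p'\downarrow1$ gives $d(f)\le\theta$.

Conversely, take any $\nu\in\mathcal M$, and let $c_i$ be the integral of $F$
against $\nu$ over $\{x:\log_2x\in U_i\}$. For
$2^{m-1}+2R_{m-1}<j\le2^m/\alpha$, inequality (\ref{tooth}) and the bound
$i^t\le1+ti$, valid for $0\le t\le1$, give
\[
\phi_\nu(2^j)\le\mathrm{const}\cdot\Big(\int F\,d\nu+\kappa_m\Big),\qquad
\kappa_m=\sum_{i\ge m}2^{m-i}\,i\,c_i .
\]
Now $\sum_m\kappa_m/m\le\mathrm{const}\cdot\sum_ic_i<\infty$. So $\kappa_m\le1$ on
arbitrarily long runs of consecutive $m$. Count the corresponding $j$ up to
$2^m/\alpha$, with $m$ at the end of such a run. This gives
$D(\nu)\ge2-\alpha=\theta$.

For $1/2<\theta<1$, the function $f$ is characterizing by Theorem \ref{second}(b).
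It does not satisfy (I), because $d(f)<1$, so it is not strongly characterizing.
$\diamond$

\section{Application to the Central limit theorem}

Theorem 14 of Peligrad and Utev (2005) is a central limit theorem for stationary
sequences under the normalization $\rho_n=\|S_n\|_p/\|W\|_p$, with $1\le p<2$. With
Corollary \ref{cor2} in hand, their argument works for all $0<p<2$, and for
normalizations that involve no moments at all.

\begin{theorem}\label{clt}
Let $f$ satisfy (\ref{class}) and either (I) or (II). Let $S_n$ be the partial sums
of a sequence of random variables, and let $\rho_n>0$. Assume that:

(i) for all real $x$ and all integers $k\ge1$,
\[
\E\exp(ixS_n/\rho_n)-\big(\E\exp(ixS_{[n/k]}/\rho_n)\big)^k\to0;
\]

(ii) $\rho_{[n/m]}/\rho_n\to m^{-1/2}$ for some integer $m\ge2$;

(iii) $\{S_n/\rho_n\}$ is tight, $\{f(S_n/\rho_n)\}$ is uniformly integrable, and
$\E f(S_n/\rho_n)\to\E f(W)$.

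Then $S_n/\rho_n$ converges in distribution to $N(0,1)$.
\end{theorem}

In (iii), tightness is automatic when $f$ is unbounded, and uniform integrability is
automatic when $f$ is bounded.

\medskip
\textbf{Proof of Theorem \ref{clt}.} Every subsequence has a further subsequence
along which, for each $r\ge0$, the variable $S_{[n/m^r]}/\rho_{[n/m^r]}$ converges
in law to some $Z_r$. By (iii), $\E f(Z_r)=\E f(W)$. By (i) and (ii), $Z_0$ is
distributed as the sum of $m^r$ independent copies of $m^{-r/2}Z_r$. Hence $Z_0$ is
infinitely divisible.

Let $X$ be the L\'evy process with $X(1)$ distributed as $Z_0$. The characteristic
function of $Z_0$ has no zeros, so its convolution roots are unique, and
$m^{r/2}X(m^{-r})$ is distributed as $Z_r$. Corollary \ref{cor2} shows that $Z_0$
has the law of $\sigma W$, and $\sigma=1$ by Lemma \ref{gauss}. $\diamond$

\section*{References}

\begin{description}\setlength{\itemsep}{0pt}
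\item Anderson, T. W. (1955). The integral of a symmetric unimodal function over a
symmetric convex set and some probability inequalities. \textit{Proc. Amer. Math.
Soc.} 6, 170--176.
\item Berger, D., K\"uhn, F. and Schilling, R. L. (2021). L\'evy processes,
generalized moments and uniform integrability. arXiv:2102.09004.
\item Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). \textit{Regular
Variation}. Cambridge University Press.
\item Braverman, M. Sh., Mallows, C. L. and Shepp, L. A. (1995). Characterization
of probability law by absolute moments of its partial sums. \textit{Teor.
Veroyatnost. i Primenen.} 40, 270--285.
\item Dehling, H., Denker, M. and Philipp, W. (1986). Central limit theorems for
mixing sequences of random variables under minimal conditions. \textit{Ann.
Probab.} 14, 1359--1370.
\item Gikhman, I. I. and Skorohod, A. V. (1975). \textit{The Theory of Stochastic
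Processes II}. Springer.
\item Grahovac, D. (2019). Intermittency in the small-time behavior of L\'evy
processes. arXiv:1912.03977.
\item Last, G. and Penrose, M. (2017). \textit{Lectures on the Poisson Process}.
Cambridge University Press.
\item Mozolyako, P. and Nicolau, A. (2019). Oscillation of functions in the
H\"older class. arXiv:1905.04911.
\item Peligrad, M. and Utev, S. (2005). Another approach to Brownian motion.
arXiv:math/0510513.
\item Sato, K. (1999). \textit{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press.
\end{description}

\end{document}
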